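\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf On Bose--Einstein condensation in the Kac--Luttinger model with a constant magnetic field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A constant magnetic field prevents Bose--Einstein condensation (BEC) of the ideal gas of charged bosons in three dimensions. We prove that repulsive impurities, soft or hard, placed at the points of a Poisson process restore it, however strong the field and however small their concentration. Above a finite critical density the one-particle ground state is macroscopically occupied, and a bounded number of eigenstates carries the whole condensate. If the impurity potential is smooth, the ground state alone carries it. This establishes the Kac--Luttinger conjecture in a magnetic field.
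\end{abstract}

\section{Introduction}
The subject of this paper is BEC of non-interacting charged bosons in three dimensions which feel a constant magnetic field and randomly located impurities. One speaks of conventional BEC if a positive fraction of the particles sits in the one-particle ground state, and of generalized BEC if such a fraction sits in arbitrarily thin energy windows above it. The latter is of type I, II or III according to whether finitely many, infinitely many or none of the individual eigenstates hold a positive fraction \cite{BL82}.

Without impurities the gas does not condense at any positive temperature, as Schafroth showed \cite{Sch55}. Alexandrov argued that impurity scattering should bring the condensate back \cite{Ale93}, and Briet, Cornean and Zagrebnov proved that suitable periodic potentials do so \cite{BCZ04}. For Poisson impurities, Warzel's bound on the magnetic Lifshitz tail \cite{War01,LW04} makes the critical density finite. This is the mechanism behind generalized BEC \cite{LPZ04}, but it says nothing about individual states.

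At zero field, macroscopic occupation of the ground state is the conjecture of Kac and Luttinger \cite{KL73}. It has been confirmed for one-dimensional models \cite{LZ06,KPS19,KPS20,Pec20} and, by Sznitman, for hard spheres in higher dimensions \cite{Szn23}. We know of no such result in a magnetic field, where a new difficulty arises. At zero field a low eigenvalue comes from a nearly spherical hole in the cloud of impurities, and the next eigenvalue of that hole is much higher. In a field the holes are thin tubes. Since the lowest Landau level is infinitely degenerate, a tube can hold any fixed number of low eigenvalues at a vanishing relative increase of its volume. Moreover, there is no Perron--Frobenius theorem.

We prove the conjecture in a magnetic field and show that the condensation is of type I. Our starting point is the idea of Kerner, Pechmann and Spitzer \cite{KPS19} that no gap between the first two eigenvalues is needed. It is enough to \emph{count} the eigenvalues close to the lowest one, by comparing a Lifshitz bound with a matching trial state and taking a first moment. If their number is bounded, the most populated of them is macroscopically occupied. Here the comparison has to reach beyond the leading order of the Lifshitz tail. We obtain it from a Faber--Krahn inequality for higher eigenvalues in the lowest Landau level, which we derive from the work of Nicola and Tilli \cite{NT22}. To separate different tubes we stretch the cloud along the field, adapting the dilation argument of \cite{Szn23}. The cylindrical trial state is that of \cite{War01,LW04}, and the coarse graining is in the spirit of \cite{Szn98,Erd98}.

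Section~\ref{SecPre} sets up the model. Section~\ref{SecMain} contains the energy gap, Theorem~\ref{ThmGap}, and the condensation result, Theorem~\ref{ThmBEC}. The lemmas on which they rest are proved in the appendix.

\section{Preliminaries}\label{SecPre}
We write $x=(w,z)\in\mathbb C\times\mathbb R$ with $w=x_1+\mathrm ix_2$. The field has strength $B>0$ and vector potential $\mathbf A=\frac B2(-x_2,x_1,0)$. The impurities sit at the points of a Poisson process $X$ on $\mathbb R^3$ of intensity $\nu>0$. Each creates the potential $U(x)=v(|x|)$, where $v$ is non-increasing, positive on $[0,a)$ and zero on $(a,\infty)$ for some $a>0$. We assume that $v$ is either bounded (\emph{soft} impurities) or infinite on $[0,a]$ (\emph{hard} spheres). We call $U$ \emph{smooth} if $U\in C^\infty(\mathbb R^3)$. Informally, the one-particle Hamiltonian is
\[
(-\mathrm i\nabla-\mathbf A)^2-B+V,\qquad V:=\sum_{y\in X}U(\cdot-y).
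\]
On a bounded open set $\Lambda$ it is defined by the closed form
\begin{equation}
q[\psi]:=\|\mathcal D\psi\|^2+\|\partial_z\psi\|^2+\int V|\psi|^2,\qquad \mathcal D:=2\partial_{\bar w}+\tfrac B2w,
\end{equation}
on those $\psi\in H^1_0(\Lambda)$ for which it is finite. Let $\lambda_1(\Lambda)\le\lambda_2(\Lambda)\le\dots$ be its min-max values and $\#(\Lambda,E):=|\{j:\lambda_j(\Lambda)\le E\}|$.

After rescaling lengths we may and do take $B=2\pi$. The lowest Landau level $\mathcal L\subset L^2(\mathbb C)$ then consists of the square-integrable products of an entire function with $\e^{-\pi|w|^2/2}$. If $P$ is the projection onto $\mathcal L$, acting in the variable $w$, then
\begin{equation}\label{Landau}
\|\mathcal D\psi\|^2\ge4\pi\|(1-P)\psi\|^2 .
\end{equation}

We use the following standard facts. By magnetic translations, the law of the eigenvalues does not change when $\Lambda$ is shifted. Sets at distance larger than $2a$ have independent eigenvalues. The count $\#(\cdot,E)$ is superadditive over disjoint open subsets. By the diamagnetic inequality, $\#(\Lambda,E)\le C|\Lambda|(1+E)^{3/2}$.

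With $Q_L:=(-L/2,L/2)^3$ put $\cN_L(E):=L^{-3}\#(Q_L,E)$. The integrated density of states is $\cN(E):=\sup_L\E\,\cN_L(E)$. For every $E$,
\begin{equation}\label{IDS}
\E\,\cN_L(E)\le\cN(E),\qquad \lim_{L\to\infty}\E|\cN_L(E)-\cN(E)|=0 .
\end{equation}
Indeed, tiling $Q_L$ by cubes of fixed size and using superadditivity and the law of large numbers gives $\E(\cN-\cN_L)_+\to0$. The inequality in \eqref{IDS} then implies the limit.

\begin{defn}[Thermodynamic limit]
Fix $\rho,\beta>0$ and let $N\to\infty$ with $L:=(N/\rho)^{1/3}$. Put $E_N^j:=\lambda_j(Q_L)$ and $\cB(E):=(\e^{\beta E}-1)^{-1}$. The grand-canonical occupation numbers are $n_N^j:=\cB(E_N^j-\mu_N)$, where $\mu_N<E_N^1$ is determined by $\sum_jn_N^j=N$. If hard spheres cover $Q_L$, we set $n^j_N:=0$.
\end{defn}

\begin{defn}[Macroscopic occupation]
The $j$th eigenstate is macroscopically occupied \emph{in probability} if $\Pp(n_N^j\ge cN)\to1$ for some $c>0$. As in \cite{KPS19}, it is \emph{almost surely} macroscopically occupied if $\limsup_Nn_N^j/N>0$ almost surely.
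\end{defn}

The critical density is
\[
\rho_c(\beta):=\int\cB\,\ud\cN=\int_0^\infty|\cB'(E)|\,\cN(E)\,\ud E .
\]
For $\nu=0$ it would be infinite, since then $\cN(E)$ is proportional to $E^{1/2}$ near zero.

Apart from textbook inequalities we rely on one external result. Below, $u^*$ denotes the decreasing rearrangement of $u$ on $[0,\infty)$.

\begin{theorem}[{\cite[Theorem 3.1, Lemma 3.2, Proposition 3.3]{NT22}}]\label{ThmNT}
Let $0\ne F\in\mathcal L$ and $u=|F|^2$. Then $\sigma\mapsto\e^\sigma u^*(\sigma)$ is non-decreasing, and $\int_{\mathbb C\setminus Z}u\ge\e^{-|Z|}\|F\|^2$ for every set $Z\subset\mathbb C$ of finite measure.
\end{theorem}

The constants $c,C>0$ may change from line to line. They depend only on $\nu$, $U$ and, where it occurs, the index $n$.

\section{Main results}\label{SecMain}
We first describe the cross-section of the optimal tube. For small $E>0$ put $T:=\ln(1/E)$. Let $G(w):=\e^{-\pi|w|^2}$ and $\bar U(w):=\int U(w,z)\,\ud z=:\bar v(|w|)$, and define
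\[
Y(w):=\min\{\bar v(|w|+2/T),\,T^{-13}\},\qquad \Phi(S):=\int_{\pi|w|^2>S}(Y*G)(w)\,\ud w .
\]
The function $Y$ is radially non-increasing, vanishes for $|w|>a$ and equals $T^{-13}$ for $|w|\le a/2$. Hence the radial derivative of $\ln(Y*G)$ lies between $-2\pi(|w|+a)$ and $-2\pi(|w|-a)$. This gives
\begin{equation}\label{Phi}
\e^{-2\sigma}\le\frac{\Phi(S+\sigma)}{\Phi(S)}\le\e^{-\sigma/2}\qquad(S\ge4\pi a^2,\ \sigma\ge0).
\end{equation}
Define $S_E$ by $\Phi(S_E)=E/T$. For $R\ge a$ the ratio $\Phi(\pi R^2)/\|Y\|_1$ lies between $\e^{-\pi(R+a)^2}$ and $\e^{-\pi(R-a)^2}$, so $S_E=T+O(\sqrt T)$.

We call an axis-parallel box $Q$ \emph{admissible} if its side lengths lie in $[E^{-1},E^{-21}]$. Partition $\mathbb R^3$ into cells of size $T^{-1}\times T^{-1}\times T^5$, and keep those within distance $a$ of $Q$. For a cell $b$ put $d_b:=|X\cap b|/(\nu T^3)$. Let $\Xi_s$ be the union of the kept cells with $d_b\le s$. Finally, set
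\[
(K,k):=(0,1)\ \text{ if $U$ is smooth},\qquad (K,k):=(32,2599)\ \text{ otherwise}.
\]

\begin{theorem}[Tubes with several eigenvalues]\label{ThmTube}
Fix $n\in\mathbb N$. For all small $E$ and all admissible $Q$,
\begin{align}
\Pp(\lambda_1(Q)\le E)&\ge\exp\big[-\nu\pi E^{-1/2}(S_E+K\ln T+C)\big],\label{low}\\
\Pp(\lambda_n(Q)\le E)&\le\exp\big[-\nu\pi E^{-1/2}\big(S_E+\tfrac{\lfloor n/2\rfloor}{40}\ln T-C\big)\big].\label{up}
\end{align}
In particular,
\begin{equation}\label{ratio}
\Pp(\lambda_{k+1}(Q)\le E)\le\e^{-E^{-1/2}}\,\Pp(\lambda_1(Q)\le E).
\end{equation}
\end{theorem}

\begin{proof}
The bound \eqref{low} is Lemma~\ref{LemTrial}. For \eqref{up}, let $\mathfrak h(d):=1-d+d\ln d$, and let $m$ be the probability measure $\ln(1/s)\,\ud s+\mathfrak h(\frac12)\delta_{1/2}$ on $(0,\frac12]$. Consider
\[
\mathcal I:=\sum_{b\text{ kept},\ d_b\le1/2}|b|\,\mathfrak h(d_b)=\int|\Xi_s|\,m(\ud s).
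\]
A cell takes any given value $d_b=d$ with probability at most $\e^{-\nu|b|\mathfrak h(d)}$, and $|b|=T^3$. So each cell contributes a factor at most $1+\e^{-cT^2}$ to $\E\exp[(1-1/T)\nu\mathcal I]$. There are at most $\e^{CT}$ kept cells, and therefore
\begin{equation}\label{Chernoff}
\Pp(\mathcal I\ge x)\le2\e^{-(1-1/T)\nu x}\qquad(x\ge0).
\end{equation}
Suppose that $\lambda_n(Q)\le E$, and integrate Lemma~\ref{LemVol}(i) over $s\in[T^{-2},\frac12]$. Since $m((0,T^{-2}))=O(T^{-2}\ln T)$ and $\int\ln(1/s)\,m(\ud s)<\infty$, we get
\[
\mathcal I\ge\pi E^{-1/2}\big(S_E+\tfrac{\lfloor n/2\rfloor}{40}\ln T-C\big).
\]
Now \eqref{up} follows from \eqref{Chernoff}. Finally, \eqref{ratio} holds because $\lfloor(k+1)/2\rfloor/40>K$.
\end{proof}

\begin{remark}
The leading term $\nu\pi E^{-1/2}T$ is the one proposed in \cite{LW04}. It does not depend on $n$, so it cannot yield \eqref{ratio}.
\end{remark}

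Apply Lemma~\ref{LemIMS} with $M=0$ and $\ell'=E^{-1}$, and then \eqref{up} with $n=1$ at energy $2E$. This gives
\begin{equation}\label{tail}
\cN(E)\le\e^{-E^{-1/2}}\quad\text{for small }E,\qquad\text{and hence}\quad\rho_c(\beta)<\infty .
\end{equation}

We next show that different tubes are not in resonance. From now on
\[
t:=\ln L,\qquad \ell:=t^{20},\qquad \ell':=t^{19},\qquad \eta:=t^{-37},\qquad p(E):=\Pp(\lambda_1(Q_\ell)\le E).
\]
For $t^{-2}/2\le E\le2t^{-1}$ and large $L$, the cube $Q_\ell$ is admissible and $\e^{-Ct\ln t}\le p(E)\le\frac12$. It contains at least $t^3/8$ cubes of side $\ell'$ at mutual distance larger than $2a$. By independence,
\begin{equation}\label{small}
\Pp(\lambda_1(Q_{\ell'})\le E)\le16\,t^{-3}p(E).
\end{equation}

\begin{lemma}\label{LemStretch}
As $L\to\infty$, one has $p(E+\eta)\le(1+o(1))\,p(E)$ uniformly in $\frac34t^{-2}\le E\le\frac32t^{-1}$.
\end{lemma}

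\begin{proof}
Suppose that $\lambda_1(Q_\ell)\le E+\eta$, with normalized ground state $\psi$. By \eqref{Chernoff}, $|\Xi_{1/2}|\le t^2$ outside an event of probability $2\e^{-ct^2}$. In that case $\|\partial_z\psi\|^2\ge t^{-4}/4$ by Lemma~\ref{LemVol}(ii).

Stretch $X$, $Q_\ell$ and $\psi$ by the map $(w,z)\mapsto(w,(1+\delta)z)$ with $\delta:=t^{-32}$, and normalize the new function. Let $Q'$ be the stretched cube. The term $\|\mathcal D\psi\|^2$ is unchanged. The potential energy does not increase, because $U(w,(1+\delta)z)\le U(w,z)$. The term $\|\partial_z\psi\|^2$ drops by at least $\delta t^{-4}/4\ge2\eta$. Hence
\[
p(E+\eta)\le\Pp'(\mathcal A)+2\e^{-ct^2},\qquad \mathcal A:=\{\lambda_1(Q')\le E-\eta\},
\]
where $\Pp'$ is the Poisson law of intensity $\nu/(1+\delta)$.

On the $a$-neighbourhood of $Q'$, the density $\mathcal Z$ of $\Pp'$ with respect to $\Pp$ satisfies $\E\mathcal Z^r\le\exp(Cr^2\delta^2\ell^3)$ for $r\ge2$. Take $r=t^2$, and note that $\Pp(\mathcal A)\ge p(E-\eta)\ge\e^{-Ct\ln t}$. H\"older's inequality gives
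\[
\Pp'(\mathcal A)\le\e^{Ct^{-2}}\Pp(\mathcal A)^{1-1/r}=(1+o(1))\Pp(\mathcal A).
\]
Finally, apply Lemma~\ref{LemIMS} to $Q_\ell\subset Q'$. There are at most $Ct^2$ leftover cubes, and the error is $Ct^{-38}\le\eta$. So \eqref{small} gives $\Pp(\mathcal A)\le(1+C/t)p(E)$. Since $\e^{-ct^2}=o(p(E))$, the lemma follows.
\end{proof}

\begin{theorem}[Energy gap]\label{ThmGap}
With probability tending to one as $N\to\infty$,
\[
E_N^1\le(\ln L)^{-1}\qquad\text{and}\qquad E_N^{k+1}-E_N^1\ge(\ln L)^{-38}.
\]
\end{theorem}

\begin{proof}
Fill $Q_L$ with a periodic array of $M\sim(L/\ell)^3$ cubes $\Lambda_i$ of side $\ell$, separated by gaps of width $3a$. The variables $\xi_i:=\lambda_1(\Lambda_i)$ are independent with distribution function $p$. In Lemma~\ref{LemIMS} there are at most $CMt^2$ leftover cubes.

By Theorem~\ref{ThmTube}, $Mp(t^{-2})\to0$ and $Mp(t^{-1})\to\infty$. Fix $r\ge1$ and let $\widehat E:=\inf\{E:Mp(E)\ge r\}$, so that $\widehat E\in[t^{-2},t^{-1}]$ for large $L$. Lemma~\ref{LemStretch} gives
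\[
r\le Mp(\widehat E)\le Mp(\widehat E+\eta)\le2r .
\]
Consider the following four events.
\begin{enumerate}
\item[(a)] The minimum $\xi:=\min_i\xi_i$ lies in $(t^{-2},\widehat E]$. This fails with probability at most $\e^{-r}+o(1)$.
\item[(b)] No leftover cube has an eigenvalue $\le\widehat E+\eta$. By \eqref{small}, this fails with probability at most $Cr/t$.
\item[(c)] No $\Lambda_i$ has $k+1$ eigenvalues $\le\widehat E+\eta$. By \eqref{ratio}, this fails with probability $o(1)$.
\item[(d)] There are no $i\ne i'$ with $t^{-2}<\xi_i\le\widehat E$ and $\xi_i\le\xi_{i'}\le\xi_i+\eta$. By Lemma~\ref{LemStretch}, this fails with probability at most
\[
M^2p(\widehat E)\sup_{t^{-2}<E\le\widehat E}\big[p(E+\eta)-p(E-\eta)\big]=o(1).
\]
\end{enumerate}
On their intersection, the $\Lambda_i$ and the leftover cubes together have at most $k$ eigenvalues $\le\xi+\eta$. So $\#(Q_L,\xi+\eta/2)\le k$ by Lemma~\ref{LemIMS}, while $E_N^1\le\xi\le t^{-1}$. Since $r$ is arbitrary, the theorem follows.
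\end{proof}

\begin{theorem}[Macroscopic occupation in probability]\label{ThmBEC}
For all $B,\nu,\beta,\rho>0$ the critical density is finite and, in probability,
\[
\frac1N\sum_{j=1}^kn_N^j\longrightarrow\Big(1-\frac{\rho_c(\beta)}\rho\Big)_+,\qquad\frac{n_N^{k+1}}N\longrightarrow0 .
\]
Here $k=1$ if $U$ is smooth, and $k$ is an absolute constant for all other soft impurities and for hard spheres.
\end{theorem}

\begin{proof}
We work on the event of Theorem~\ref{ThmGap}, where $\mu_N<E^1_N\le1/t$. For $j>k$ we have $n_N^j\le\beta^{-1}t^{38}$, which proves the second limit. If $E_N^j>2/t$, we also have $n_N^j\le\cB(E_N^j-1/t)$. Hence
\[
\frac1{L^3}\sum_{j>k}n_N^j\le\frac{t^{38}}\beta\,\cN_L(2/t)+\int_{2/t}^\infty|\cB'(E-1/t)|\,\cN_L(E)\,\ud E .
\]
By \eqref{IDS} and \eqref{tail}, the expectation of the first term tends to zero. In the second term, $|\cB'(E-1/t)|\le|\cB'(E/2)|$, and $\int_0^\infty|\cB'(E/2)|\,\cN(E)\,\ud E<\infty$. By \eqref{IDS} and dominated convergence, the second term tends to $\rho_c(\beta)$ in $L^1(\Pp)$. Thus $L^{-3}\sum_{j\le k}n_N^j\ge\rho-\rho_c(\beta)-o(1)$ in probability.

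For the opposite bound fix $\sigma>0$. If $\mu_N<-\sigma$, then $\sum_{j\le k}n_N^j\le k\cB(\sigma)$. If $\mu_N\ge-\sigma$, then
\[
\frac1{L^3}\sum_{j>k}n_N^j\ge\int_0^\infty|\cB'(E+\sigma)|\,\cN_L(E)\,\ud E-\frac{k\cB(\sigma)}{L^3}.
\]
The right-hand side converges in probability to a constant, which increases to $\rho_c(\beta)$ as $\sigma\searrow0$. So $L^{-3}\sum_{j\le k}n_N^j\le(\rho-\rho_c(\beta))_++o(1)$ in probability.
\end{proof}

\begin{cor}[Macroscopic occupation of the ground state]
If $\rho>\rho_c(\beta)$, the ground state is macroscopically occupied, both in probability and almost surely, and the condensation is of type I. At any fixed density this happens for all sufficiently large $\beta$.
\end{cor}

\begin{proof}
The occupation numbers decrease in $j$, so $n_N^1\ge k^{-1}\sum_{j\le k}n_N^j$. Convergence in probability implies almost sure convergence along a subsequence. Finally, $\rho_c(\beta)\to0$ as $\beta\to\infty$ by dominated convergence.
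\end{proof}

\subsection*{Conclusion}
Poisson impurities restore conventional BEC in a constant magnetic field of any strength, and the condensation is of type I. For smooth impurities the fraction of particles in the ground state converges to $(1-\rho_c/\rho)_+$. For non-smooth impurities, including hard spheres, we have bounded the number of states that share the condensate, but we have not shown that it equals one. The limits in Theorem~\ref{ThmBEC} are proved in probability only. We have not optimized the numbers $38$ and $2599$.

\appendix
\section{Appendix}
We begin with a form of the IMS localization. For $\ell'\ge1$, consider the open cubes of side $\ell'$ centred at the points of $\frac{\ell'}2\mathbb Z^3$.

\begin{lemma}\label{LemIMS}
Let $\Lambda_1,\dots,\Lambda_M$ be disjoint open subsets of $\Lambda$, where $M\ge0$. Call one of the above cubes \emph{leftover} if it meets $\Lambda$ but lies in no $\Lambda_i$. Then
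\[
\#(\Lambda,E-C/\ell'^2)\le\sum_i\#(\Lambda_i,E)+\sum_{Q\text{ leftover}}\#(Q,E).
\]
\end{lemma}

\begin{proof}
Choose $\chi_Q\in C_c^\infty(Q)$ with $\sum\chi_Q^2=1$ and $\sum|\nabla\chi_Q|^2\le C/\ell'^2$. Merge those with $Q\subset\Lambda_i$ into the single function $(\sum_{Q\subset\Lambda_i}\chi_Q^2)^{1/2}$. This does not increase the sum of the squared gradients. For the resulting family, $\psi\mapsto(\chi\psi)_\chi$ is an isometry and $\sum_\chi q[\chi\psi]\le q[\psi]+C\ell'^{-2}\|\psi\|^2$. The min-max principle gives the claim.
\end{proof}

The next lemma says that each additional state in the lowest Landau level leaks out of a set by almost a further factor of its area. Sharp isoperimetric problems for sums of such eigenvalues are studied in \cite{NRT25,Abr26}. We need only an asymptotic bound and prove it directly.

\begin{lemma}\label{LemFK}
Let $j\ge1$, and let $Z\subset\mathbb C$ have measure $S\ge S_0(j)$. Then there is a projection $\Pi$ of rank at most $j$ such that $P1_{\mathbb C\setminus Z}P\ge S^{j-1/4}\e^{-S}(1-\Pi)$ on $\mathcal L$.
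\end{lemma}

\begin{proof}
Put $\kappa:=S^{j-1/4}$. If the claim fails, there is a subspace $\mathcal X\subset\mathcal L$ of dimension $j+1$ such that $\int_{\mathbb C\setminus Z}u\le\kappa\e^{-S}$ for $u=|F|^2$ and every unit vector $F\in\mathcal X$. By Theorem~\ref{ThmNT}, $u^*(S)\le\int_S^\infty u^*\le\kappa\e^{-S}$, and so $u^*(\sigma)\le\kappa\e^{-\sigma}$ for all $\sigma\le S$.

This has two consequences. First, splitting $1=\int u^*$ at $(j+1)\ln S$ shows that $u\ge u_0:=1/(2(j+1)\ln S)$ at some point. Second,
\begin{equation}\label{logup}
\int_{Z'}\ln u\le\sigma\ln\kappa-\sigma^2/2\qquad\text{whenever }|Z'|=\sigma\le S .
\end{equation}

Suppose now that $F$ vanishes to order at least $i\ge0$ at a point $w'\ne w_0$. Then $\ln u+\pi|w-w_0|^2-i\ln(\pi|w-w'|^2)$ is subharmonic in $w$. The mean of $\ln(\pi|w-w'|^2)$ over any disc of area $\sigma$ is at least $\ln\sigma-1$. So the disc $D$ of area $\sigma$ centred at $w_0$ satisfies
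\begin{equation}\label{loglow}
\frac1\sigma\int_D\ln u\ge\ln u(w_0)-\frac\sigma2+i\ln\frac{\sigma}{\e\pi|w_0-w'|^2}.
\end{equation}

Take a unit vector $F_1\in\mathcal X$ and a point $w_1$ with $|F_1(w_1)|^2\ge u_0$. Take a unit vector $F_2\in\mathcal X$ vanishing to order at least $j$ at $w_1$, and a point $w_2$ with $|F_2(w_2)|^2\ge u_0$. For one choice of sign, the normalization of $F_1\pm F_2$ has $u\ge u_0/4$ at both points.

Suppose that the discs of area $\sigma=2j\ln S$ around $w_1$ and $w_2$ were disjoint. Then \eqref{logup} for their union and \eqref{loglow} with $i=0$ would give $\sigma\le2\ln(4\kappa/u_0)$, which is false for large $S$. Hence $\pi|w_1-w_2|^2\le8j\ln S$.

Finally, apply \eqref{logup} and \eqref{loglow} to $F_2$ with $w_0=w_2$, $w'=w_1$, $i=j$ and $\sigma=S$. This gives $\kappa\ge u_0\,(S/(8\e j\ln S))^j$, which is false for large $S$.
\end{proof}

The following deterministic estimate is the core of the argument.

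\begin{lemma}\label{LemVol}
Fix $n\in\mathbb N$ and put $j:=\lfloor n/2\rfloor$. The following holds for all small $E$, all admissible $Q$ and every configuration $X$.
\begin{enumerate}
\item[(i)] If $\lambda_n(Q)\le E$ and $T^{-2}\le s\le\frac12$, then
\[
|\Xi_s|\ge\pi E^{-1/2}\big(S_E+\tfrac j{40}\ln T-C\ln(1/s)\big).
\]
\item[(ii)] If $\psi\in H_0^1(Q)$, $\|\psi\|=1$ and $q[\psi]\le E$, then $\|\partial_z\psi\|\ge1/(2|\Xi_{1/2}|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: an effective potential.} Let $\Xi^z\subset\mathbb C$ be the slice of $\Xi_s$ at height $z$. Put $W(\cdot,z):=s\nu\,Y*1_{\mathbb C\setminus\Xi^z}$, so that $W\le CT^{-13}$.

Fix the height interval $I$ of a layer of cells, of length $h=T^5$, and a point $w$ such that $\{w\}\times I$ meets $Q$. Let $I^+$ be the $a$-neighbourhood of $I$, and let $V_I$ be the part of $V$ due to the impurities with height in $I$. A kept cell outside $\Xi_s$ contains more than $s\nu hT^{-2}$ impurities and has horizontal diameter less than $2/T$. Therefore $\int_{I^+}V_I(w,z')\,\ud z'\ge hW(w,z)$ for $z\in I$. For $\varphi=\psi(w,\cdot)$ we have
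\[
\inf_{I^+}|\varphi|^2\ge\frac1{2h}\int_I|\varphi|^2-2h\int_{I^+}|\varphi'|^2 .
\]
Multiply by $2hW$, sum over $I$ and integrate over $w$. This gives $\int W|\psi|^2\le2\int V|\psi|^2+CT^{-3}\|\partial_z\psi\|^2$. Using $|P\psi|^2\le2|\psi|^2+2|(1-P)\psi|^2$ and \eqref{Landau}, we obtain
\begin{equation}\label{eff}
\|\partial_z\psi\|^2+\tfrac14\int W|P\psi|^2\le(1+T^{-2})\,q[\psi]\qquad(\psi\in H^1_0(Q)).
\end{equation}

\emph{Step 2: one slice.} Let $\psi_1,\dots,\psi_n$ be orthonormal with $q[\psi]\le E\|\psi\|^2$ on their span. Put
\[
\Gamma_z:=\sum_i|P\psi_i(\cdot,z)\rangle\langle P\psi_i(\cdot,z)|,\qquad u_z:=\sum_i|P\psi_i(\cdot,z)|^2 .
\]
A unit vector $\psi$ in the span satisfies
\begin{equation}\label{sup}
\|P\psi(\cdot,z)\|^2\le\|\partial_z\psi\|\le E^{1/2},
\end{equation}
and hence $\|\Gamma_z\|\le E^{1/2}$. As functions of $\zeta=E^{1/2}z$, define
\[
\alpha:=|\Xi^z|,\qquad f:=\Big(\frac{\tr\Gamma_z}{nE^{1/2}}\Big)^{1/2},\qquad\varepsilon:=\frac1{4nE^{3/2}}\int W(w,z)u_z(w)\,\ud w .
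\]
Then $\int\alpha=E^{1/2}|\Xi_s|$. With $\tau:=\int\varepsilon$, the bounds \eqref{Landau} and \eqref{eff} and the Cauchy--Schwarz inequality give
\begin{equation}\label{oned}
1-E\le\|f\|^2\le1,\qquad\|f'\|^2+\tau\le1+T^{-2}.
\end{equation}
Put $J_0:=\{\alpha\ge T/2\}$ and $J_1:=\{f^2>0.6\}$. We claim that
\begin{equation}\label{slice}
\varepsilon\ge\frac{s\nu}{4T}\,\frac{\Phi(\alpha)}{\Phi(S_E)}\,f^2\cdot
\begin{cases}T^{j/2}&\text{on }J_0\cap J_1,\\1&\text{elsewhere.}\end{cases}
\end{equation}

Let $D$ be the centred disc of area $\alpha$, and let $u_z^\star$ be the symmetric decreasing rearrangement of $u_z$. By Riesz's rearrangement inequality \cite[Theorem 3.7]{LL01},
\[
\int_{\mathbb C\setminus\Xi^z}Y*u_z\ge\int u_z^\star\,\big(Y*1_{\mathbb C\setminus D}\big).
\]
The superlevel sets of $Y*1_{\mathbb C\setminus D}$ are complements of centred discs. Consider one such disc, of area $\sigma$. The integral of $u_z^\star$ over its complement equals $\inf_{|Z|=\sigma}\int_{\mathbb C\setminus Z}u_z$. By Theorem~\ref{ThmNT} this is at least $\e^{-\sigma}\tr\Gamma_z$, while the integral of $G$ over the same complement is $\e^{-\sigma}$. Integrating over the levels gives the lower bound $\Phi(\alpha)\tr\Gamma_z$. This is the second case of \eqref{slice}.

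Now let $j\ge1$. On $J_0$ all these discs have area $\sigma\ge T/3$. On $J_1$ we have $\tr\Gamma_z-j\|\Gamma_z\|\ge\frac16\tr\Gamma_z$. So Lemma~\ref{LemFK} improves the bound for each disc by the factor $\frac16(T/3)^{j-1/4}\ge T^{j/2}$. This proves \eqref{slice}.

Outside $J_0$ we have $\Phi(\alpha)/\Phi(S_E)\ge\e^{T/5}$ by \eqref{Phi}. So \eqref{oned} and \eqref{slice} give
\begin{equation}\label{outside}
\int_{\mathbb R\setminus J_0}f^2\le\e^{-T/6}.
\end{equation}
For $n=1$ and $s=\frac12$, it follows that $\|P\psi(\cdot,z)\|^2$ has integral at least $\frac12$ over a set of heights of measure at most $2|\Xi_{1/2}|/T$. Together with \eqref{sup} this proves (ii).

\emph{Step 3: along the field.} For (i) we may assume that $\int\alpha\le4T$, so that $|J_0|\le8$. By \eqref{outside}, the set $J:=\{f>1/T\}$ has $|J|\le9$, and $\|(f-\sigma)_+\|\ge1-4\sigma$ for $\sigma\ge1/T$. With $\theta:=1/\|f'\|$, the one-dimensional Faber--Krahn inequality gives
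\begin{equation}\label{length}
|\{f>\sigma\}|\ge\pi\theta(1-4\sigma)\qquad(\sigma\ge1/T).
\end{equation}
In particular $\theta\le3$. Put $\Delta_1:=|J|-\pi\theta$ and $\Delta_2:=\theta-1$. Then $\Delta_1\ge-C/T$ by \eqref{length}, and $2\Delta_2\ge\tau-T^{-2}$ by \eqref{oned}. Moreover, \eqref{length} gives
\begin{equation}\label{logf}
\int_J\ln_+\frac1f=\int_{1/T}^1|\{1/T<f\le\sigma\}|\,\frac{\ud\sigma}\sigma\le\Delta_1\ln T+12\pi .
\end{equation}

For $\alpha\ge T/2$ and $y>0$, \eqref{Phi} and minimization over $\alpha$ show that
\[
\alpha+y\,\Phi(\alpha)/\Phi(S_E)\ge S_E+\min\{2\ln y,\tfrac12\ln y\}.
\]
Combining this with \eqref{slice}, we find on $J\cap J_0$
\[
\alpha+\tfrac T2\,\varepsilon\ge S_E-4\ln_+\tfrac1f-C\ln\tfrac1s+\tfrac j4\,1_{J_1}\ln T .
\]
The same holds on $J\setminus J_0$, where the left-hand side exceeds $cT^{-4}\e^{T/5}$. Integrate over $J$, and use \eqref{logf}, $|J|=\pi+\Delta_1+\pi\Delta_2$ and $\tau\le2\Delta_2+T^{-2}$. This yields
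\begin{align*}
\int\alpha&\ge\pi S_E+(S_E-4\ln T)\Delta_1+(\pi S_E-T)\Delta_2-C\ln\tfrac1s+\tfrac j4|J_1|\ln T\\
&\ge\pi S_E+\tfrac T2(|\Delta_1|+|\Delta_2|)-C\ln\tfrac1s+\tfrac j4|J_1|\ln T .
\end{align*}
If $\frac T2(|\Delta_1|+|\Delta_2|)\ge j\ln T$, then (i) follows.

Otherwise $|J|=\pi+o(1)$ and $\|f'\|=1+o(1)$ as $E\searrow0$. Let $g$ be the symmetric decreasing rearrangement of $(f-1/T)_+$. It is supported in an interval of length $\pi+o(1)$, and $\|g\|=1+o(1)$ and $\|g'\|\le1+o(1)$. Every sequence of such functions has a uniformly convergent subsequence. The limit minimizes the Dirichlet Rayleigh quotient on $(-\pi/2,\pi/2)$, so it equals $\sqrt{2/\pi}\cos\zeta$ there. Since $\frac2\pi\cos^2(0.2)>0.6$, we get $|J_1|\ge0.4$ for small $E$. As $0.1>\pi/40$, (i) follows in this case too.
\end{proof}

It remains to construct the trial state. This is the only place where smoothness of $U$ is used.

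\begin{lemma}\label{LemTrial}
The bound \eqref{low} holds.
\end{lemma}

\begin{proof}
We may centre $Q$ at the origin. Put $\pi R^2=S:=S_E+K\ln T$. Define $h$ by $\pi^2/h^2=E(1-C_1/T)$, where $C_1$ is a large constant. Condition on the event that the cylinder $\{|w|<R,\ |z|<h/2+a\}$ contains no impurity. This event has probability at least $\exp[-\nu\pi E^{-1/2}(S+C)]$. We use the trial function
\[
\psi(w,z):=\chi(w)\,G(w)^{1/2}\sqrt{2/h}\,\cos(\pi z/h)\,1_{\{|z|<h/2\}}
\]
with a radial cutoff $0\le\chi\le1$. Then $\|\psi\|^2\ge\frac12$ and $\|\mathcal D\psi\|^2=\int|\nabla\chi|^2G$.

We show that the conditional expectation of $\|\mathcal D\psi\|^2+\int V|\psi|^2$ is at most $CT^{K/2}\Phi(S)+C\e^{-T^2}$, with $C$ independent of $C_1$. By \eqref{Phi} this is at most $CE/T$. For large $C_1$, Markov's inequality then gives $\lambda_1(Q)\le E$ with conditional probability at least $\frac12$, as required.

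\emph{Hard spheres.} Let $\chi$ fall linearly from $1$ to $0$ between the radii $R-a-1/R$ and $R-a$. The potential energy vanishes, and $\|\mathcal D\psi\|^2\le CT\e^{-\pi(R-a)^2}$. In the double integral defining $\Phi(S)$, restrict $w$ and the argument of $Y$ to discs of radius $1/R$, centred at the real points $R+1/R$ and $a-3/R$ respectively. This gives $\Phi(S)\ge cT^{-15}\e^{-\pi(R-a)^2}$, which suffices because $K/2=16$.

\emph{Soft impurities.} Let $\chi$ fall linearly from $1$ to $0$ between the radii $T$ and $T+1$, so that $\|\mathcal D\psi\|^2\le\e^{-T^2}$. The expected potential energy is at most $\nu\int_{|w|>R}\bar U*G$, to which the region $|w|>T$ contributes at most $\e^{-T^2}$. It remains to prove
\begin{equation}\label{compare}
\bar U*G\le CT^{K/2}\,Y*G\qquad\text{for }R\le|w|\le T .
\end{equation}
Put $\widetilde Y:=\min\{\bar U,T^{-13}\}$ and $\varkappa:=1-4/(aT)$. Then $Y(\varkappa y)\ge\widetilde Y(y)$ for all $y$. Also $G(w-\varkappa y)\ge cG(w-y)$ for $|y|\le a$ and $|w|\le T$. Hence $\widetilde Y*G\le C\,Y*G$ for $|w|\le T$. Since $\bar U\le CT^{13}\widetilde Y$, this proves \eqref{compare} for $K=32$.

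\emph{Smooth impurities.} Choose $r$ with $\bar v(r)=T^{-13}$, so that $\bar U\le\widetilde Y+C1_{\{|w|\le r\}}$. On $[r,\infty)$, the Landau--Kolmogorov inequality $\|\bar v'\|_\infty\le C\|\bar v\|_\infty^{51/52}\|\bar v^{(52)}\|_\infty^{1/52}$ gives $|\bar v'|\le CT^{-13+1/4}$. Thus $\widetilde Y\ge T^{-13}/2$ on the disc of radius $r+\Delta$, where $\Delta:=cT^{-1/4}$. For $|w|\ge R$ it follows that
\[
\widetilde Y*G(w)\ge cT^{-13}\Delta^2\e^{-\pi(|w|-r-\Delta/2)^2},\qquad 1_{\{|\cdot|\le r\}}*G(w)\le\pi a^2\e^{-\pi(|w|-r)^2}.
\]
Since $\Delta R\ge cT^{1/4}$, the second quantity is smaller than the first for small $E$. So $\bar U*G\le C\,\widetilde Y*G$ for $|w|\ge R$, and \eqref{compare} holds with $K=0$.
\end{proof}

{\small
\begin{thebibliography}{NRT25}
\bibitem[Abr26]{Abr26} L. D. Abreu, \emph{The isoperimetric inequality for the Ky Fan norm}, arXiv:2607.28376.
\bibitem[Ale93]{Ale93} A. S. Alexandrov, \emph{Bose--Einstein condensation of charged bosons in a magnetic field}, Phys. Rev. B \textbf{48} (1993), 10571.
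\bibitem[BCZ04]{BCZ04} P. Briet, H. D. Cornean, and V. A. Zagrebnov, \emph{Do bosons condense in a homogeneous magnetic field?}, J. Stat. Phys. \textbf{116} (2004), 1545--1578.
\bibitem[BL82]{BL82} M. van den Berg and J. T. Lewis, \emph{On generalized condensation in the free boson gas}, Physica A \textbf{110} (1982), 550--564.
\bibitem[Erd98]{Erd98} L. Erd\H{o}s, \emph{Lifschitz tail in a magnetic field: the nonclassical regime}, Probab. Theory Relat. Fields \textbf{112} (1998), 321--371.
\bibitem[KL73]{KL73} M. Kac and J. M. Luttinger, \emph{Bose--Einstein condensation in the presence of impurities}, J. Math. Phys. \textbf{14} (1973), 1626--1628; part II, \textbf{15} (1974), 183--186.
\bibitem[KPS19]{KPS19} J. Kerner, M. Pechmann, and W. Spitzer, \emph{On Bose--Einstein condensation in the Luttinger--Sy model with finite interaction strength}, J. Stat. Phys. \textbf{174} (2019), 1346--1371.
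\bibitem[KPS20]{KPS20} J. Kerner, M. Pechmann, and W. Spitzer, \emph{On a condition for type-I Bose--Einstein condensation in random potentials in $d$ dimensions}, J. Math. Pures Appl. \textbf{143} (2020), 287--310.
\bibitem[LL01]{LL01} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.
\bibitem[LPZ04]{LPZ04} O. Lenoble, L. A. Pastur, and V. A. Zagrebnov, \emph{Bose--Einstein condensation in random potentials}, C. R. Physique \textbf{5} (2004), 129--142.
\bibitem[LW04]{LW04} H. Leschke and S. Warzel, \emph{Quantum-classical transitions in Lifshits tails with magnetic fields}, Phys. Rev. Lett. \textbf{92} (2004), 086402.
\bibitem[LZ06]{LZ06} O. Lenoble and V. A. Zagrebnov, \emph{Bose--Einstein condensation in the Luttinger--Sy model}, arXiv:math-ph/0604068.
\bibitem[NRT25]{NRT25} F. Nicola, F. Riccardi, and P. Tilli, \emph{The isoperimetric inequality for partial sums of Toeplitz eigenvalues in the Fock space}, arXiv:2503.07069.
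\bibitem[NT22]{NT22} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30; arXiv:2106.03423.
\bibitem[Pec20]{Pec20} M. Pechmann, \emph{On Bose--Einstein condensation in one-dimensional noninteracting Bose gases in the presence of soft Poisson obstacles}, arXiv:2012.15757.
\bibitem[Sch55]{Sch55} M. R. Schafroth, \emph{Superconductivity of a charged ideal Bose gas}, Phys. Rev. \textbf{100} (1955), 463--475.
\bibitem[Szn98]{Szn98} A.-S. Sznitman, \emph{Brownian motion, obstacles and random media}, Springer, 1998.
\bibitem[Szn23]{Szn23} A.-S. Sznitman, \emph{On the spectral gap in the Kac--Luttinger model and Bose--Einstein condensation}, Stochastic Process. Appl. \textbf{166} (2023), 104197.
\bibitem[War01]{War01} S. Warzel, \emph{On Lifshits tails in magnetic fields}, Logos, Berlin, 2001.
\end{thebibliography}}

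\end{document}
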